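\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\mgrade}{m-grade}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[Ideals of K\"onig type and differences of variables]{Monomial ideals of K\"onig type and differences of variables: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Herzog and Moradi, the monomial ideals of K\"onig type are exactly those whose quotient ring has a system of parameters made of differences of variables. We give a direct proof, valid over any field, which needs no induction on the dimension and no analysis of minimal primes. The same argument describes all such systems of parameters, and it expresses the monomial grade of any nonzero monomial ideal in terms of differences of variables.
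\end{abstract}

\keywords{System of parameters, monomial ideal, K\"onig graph}
\subjclass[2020]{Primary 13F55; Secondary 05E40, 13C15}

\maketitle

\section*{Introduction}

Many questions about a graded algebra become questions about a finite-dimensional one after reduction modulo a system of parameters (sop). For the quotient of $S=K[x_1,\ldots,x_n]$ by a monomial ideal $I$, parameters of the form $x_i-x_j$ are particularly convenient, since the reduced algebra is still defined by monomials.

Herzog and Moradi determined when such parameters exist. Their \emph{monomial grade} $\mgrade(I)$ is the largest number of monomials of $I$ that form a regular sequence, and a nonzero ideal $I$ is \emph{of K\"onig type} when this number reaches $\height(I)$. They proved in \cite[Theorem 2.3]{HM} that this property is equivalent to the existence of a sop of differences of variables. For edge ideals it amounts to the equality of the matching number and the vertex cover number.

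Most of their proof is devoted to finding the sop, which is built one element at a time. After passing to minimal generators and removing unused variables, they show by a height argument that some monomial of the regular sequence is not a pure power. They then examine the minimal primes of $I$ to see that the difference of two of its variables is a parameter. Finally they check that the quotient by this difference is again defined by an ideal of K\"onig type, and apply induction on the dimension.

Herzog, Hibi and Moradi \cite[Section 1]{HHM} write down an explicit sop of variables and differences of variables, and refer to the proof in \cite{HM} for its justification. Recently Contreras, Reyes and Villarreal \cite{CRV} characterized all linear sop's of $S/I$ by a rank condition at each minimal prime, extending results of Stanley \cite{St} and of Kind and Kleinschmidt \cite{KK}. They give a sop with coefficients $0$ and $1$ for K\"onig graphs \cite[Proposition 4.10]{CRV}, and cite \cite{HM} for general ideals of K\"onig type.

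In Section~\ref{sec:proof} we prove the theorem of Herzog and Moradi without any of the steps listed above and without the rank condition, see Theorem~\ref{main}. The point is that the number of parameters is known in advance, so no intermediate quotient has to be understood. It is enough to write down $n-\height(I)$ differences at once, and a single congruence shows that they make every variable nilpotent. The sequence we use is that of \cite{HHM}, with its single variables replaced by differences; what is simplified is the proof that it is a sop. The converse was already short in \cite{HM}. We keep its idea, which is to find one monomial in each class of identified variables, and carry it out by evaluating at a point with coordinates $0$ and $1$.

Section~\ref{sec:forests} collects what else the argument gives. Proposition~\ref{forest} lists all sop's of differences, and shows that $n-\mgrade(I)$ is always the least number of differences that reduce $S/I$ to dimension zero. From it we recover the characterization of K\"onig graphs in \cite[Corollary 2.4]{HM}. In Proposition~\ref{two} we show that the theorem remains true for nonzero ideals when differences are replaced by arbitrary forms in at most two variables.

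\section{Ideals of K\"onig type in terms of systems of parameters}
\label{sec:proof}

This section contains the whole proof. Throughout the paper $K$ is any field, $X=\{x_1,\ldots,x_n\}$ with $n\geq 1$, and $I$ is a proper monomial ideal of $S=K[X]$. We put $h=\height(I)$ and $d=\dim S/I=n-h$. Thus $d$ forms of positive degree are a sop of $S/I$ precisely when every variable is nilpotent modulo $I$ and these forms.

The set of variables dividing a monomial $u$ is written $\supp(u)$. As is well known, monomials different from $1$ form a regular sequence if and only if their supports are pairwise disjoint, and no regular sequence in $I$ is longer than $h$. So the definition reads as follows: $I$ is of K\"onig type if $I\neq 0$ and $I$ contains $h$ monomials with pairwise disjoint supports.

\begin{Theorem}[Herzog--Moradi]
\label{main}
For a proper monomial ideal $I\subset S$, the two conditions below are equivalent.
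\begin{enumerate}
\item[(a)] $I$ is of K\"onig type.
\item[(b)] Some sop $f_1,\ldots,f_d$ of $S/I$ consists of differences of two variables.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) $\Rightarrow$ (b): Take monomials $u_1,\ldots,u_h\in I$ with pairwise disjoint supports. Since $h\geq 1$, there is a partition $X=B_1\cup\cdots\cup B_h$ with $\supp(u_k)\subseteq B_k$. Choose $y_k\in B_k$, and let $L$ be the ideal generated by the $n-h=d$ differences
\[
x-y_k\qquad (1\leq k\leq h,\ \ x\in B_k\setminus\{y_k\}).
\]
All variables in $B_k$ are congruent modulo $L$, and therefore
\begin{equation}
\label{power}
x^{\deg u_k}\equiv u_k \pmod L\qquad\text{for all } x\in B_k.
\end{equation}
Hence every variable is nilpotent modulo $I+L$, and the differences are a sop.

(b) $\Rightarrow$ (a): View each $f_k=x_i-x_j$ as an edge joining $x_i$ and $x_j$. This graph on $X$ has $n-h$ edges, and hence at least $h$ connected components. Given a component $B$, substitute $1$ for the variables in $B$ and $0$ for the others. Every $f_k$ becomes $0$. But $I+(f_1,\ldots,f_d)$ contains a power of a variable in $B$, which becomes $1$. So some monomial of $I$ does not become $0$, that is, its support lies in $B$. Thus $I\neq 0$, and $h$ distinct components yield $h$ monomials of $I$ with pairwise disjoint supports.
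\end{proof}

\section{Spanning forests, K\"onig graphs and parameters in two variables}
\label{sec:forests}

In this section we draw some consequences from the preceding proof, in which the height served only to count the differences. For a simple graph $H$ on $X$ and an edge $e=\{x_i,x_j\}$ with $i<j$, we write $f_e=x_i-x_j$, and we let $L_H$ be the ideal generated by all the $f_e$. Recall that if $H$ has $c$ components, then $|E(H)|\geq n-c$, with equality exactly for forests.

\begin{Proposition}
\label{forest}
Assume that $I\neq 0$, and let $H$ range over the simple graphs on $X$.
\begin{enumerate}
\item[(a)] $\dim S/(I+L_H)=0$ if and only if each component of $H$ contains the support of a monomial of $I$.
\item[(b)] The least number of edges of a graph with this property is $n-\mgrade(I)$.
\item[(c)] The elements $f_e$, $e\in E(H)$, are a sop of $S/I$ if and only if $H$ has this property and is a forest with $h$ components.
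\end{enumerate}
\end{Proposition}

\begin{proof}
(a) The variables in a component are congruent modulo $L_H$. So the condition is sufficient by the congruence (\ref{power}), with $L_H$ in place of $L$. It is necessary by the substitution in the proof of Theorem~\ref{main}.

(b) Let $m=\mgrade(I)\geq 1$. If $H$ is as in (a) and has $c$ components, then $c\leq m$, and so
\begin{equation}
\label{count}
|E(H)|\geq n-c\geq n-m\geq n-h.
\end{equation}
To attain $n-m$, enlarge $m$ disjoint supports of monomials of $I$ to a partition of $X$ into $m$ blocks, and take a spanning tree on each block.

(c) We have a sop exactly when $H$ is as in (a) and $|E(H)|=n-h$. By (\ref{count}), the last equation holds if and only if $H$ is a forest and $c=h$.
\end{proof}

Now let $G$ be a simple graph on $X$ with edge ideal $I(G)$. The height of $I(G)$ is the vertex cover number of $G$, and its monomial grade is the matching number. When the two agree, $G$ is a \emph{K\"onig graph}. In this case the forest can be found inside $G$, which is the content of \cite[Corollary 2.4]{HM}.

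\begin{Corollary}
\label{graphs}
A graph $G$ on $X$ with no isolated vertex is a K\"onig graph if and only if $S/I(G)$ has a sop $f_{e_1},\ldots,f_{e_d}$ with $e_1,\ldots,e_d\in E(G)$.
\end{Corollary}

\begin{proof}
If such a sop exists, then $G$ is a K\"onig graph by Theorem~\ref{main}. Conversely, take a matching with $h=\height(I(G))$ edges. Each unmatched vertex has a neighbor, and this neighbor is matched because the matching is maximum. Attach each unmatched vertex to one of its neighbors. We obtain a spanning forest of $G$ with $h$ components, each containing an edge of $G$, and Proposition~\ref{forest}(c) applies.
\end{proof}

The sop's in \cite{HHM} may contain single variables, and those in \cite[Proposition 4.10]{CRV} contain sums of two variables. Counting components shows that such variations do not enlarge the class of ideals.

\begin{Proposition}
\label{two}
Assume that $I\neq 0$. Then $I$ is of K\"onig type if and only if $S/I$ has a homogeneous sop $f_1,\ldots,f_d$ in which each $f_k$ involves at most two variables.
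\end{Proposition}

\begin{proof}
Such a sop exists for ideals of K\"onig type by Theorem~\ref{main}. For the converse, view $f_k$ as an edge joining its two variables, or as a loop if it involves only one. For a component $B$ of this multigraph on $X$, let $r_B$ be its number of edges. The integers $|B|-r_B$ are at most $1$ and add up to $n-d=h$. Hence at least $h$ components satisfy $r_B=|B|-1$.

It suffices to show that each such $B$ contains the support of a monomial of $I$. Suppose that $B$ does not, and set the variables outside $B$ equal to $0$. This sends $I$ to zero, as well as each $f_k$ that belongs to another component. So the quotient of $K[B]$ by the remaining $|B|-1$ forms is a homomorphic image of $S/(I,f_1,\ldots,f_d)$, and has dimension zero. This contradicts Krull's theorem that a proper ideal with $r$ generators has height at most $r$.
\end{proof}

The number two cannot be raised to three. The ideal $I=(xy,xz,yz)$ of $K[x,y,z]$ has height $2$ and monomial grade $1$. Nevertheless $x+y+z$ is a sop, since $x^2\equiv x(x+y+z)$ modulo $I$, and likewise for $y$ and $z$.

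\end{document}
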